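\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Db}{\mathbb D}
\newcommand{\Jb}{\mathbb J}
\newcommand{\Wb}{\mathbb W}
\newcommand{\Gb}{\mathbb G}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Isospectral deformations for the Neumann-Poincar\'e operator and anomalous localized resonance in shells isospectral to an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
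\maketitle

\begin{abstract}
We ask how much of a planar plasmonic structure is determined by the spectrum of its Neumann-Poincar\'e (NP) operator. We prove that every non-circular ellipse lies in an infinite-dimensional analytic family of strictly convex analytic domains with exactly the same NP spectrum. Only finitely many members of the family belong to any one M\"obius class. Near the ellipse, all the positive eigenvalues can also be prescribed independently. The same flexibility holds for a dense set of conformal images of ellipses, and such domains approximate every planar continuum. We then construct core-shell structures that have exactly the spectrum of a given annulus, but in which every sufficiently distant dipole makes the dissipated power blow up. Hence the critical radius of cloaking due to anomalous localized resonance is not a consequence of the eigenvalues alone.
\end{abstract}

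\noindent{\footnotesize{\bf AMS subject classifications.} 35R30, 35P05, 31A10, 30C40}

\noindent{\footnotesize{\bf Key words.} Neumann-Poincar\'e operator, inverse spectral problem, isospectral deformation, Fredholm eigenvalues, anomalous localized resonance}

\section{Introduction}

A small plasmonic body resonates at permittivities that are given by the eigenvalues of the Neumann-Poincar\'e (NP) operator of its boundary. Several methods for designing or recognizing particles are built on these eigenvalues \cite{ACLZ,APRYZ}. They also enter the theory of cloaking due to anomalous localized resonance (CALR) \cite{MN}. Ammari, Ciraolo, Kang, Lee and Milton \cite{ACKLM} symmetrized the NP-type operator of a core-shell structure and expressed the dissipated power through its spectral decomposition. For the annulus with radii $r_i<r_e$ the eigenvalues are
\begin{equation}\label{annulus}
\pm\tfrac12\rho^n,\quad n=1,2,\ldots,\qquad\text{each of multiplicity two},
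\end{equation}
where $\rho=r_i/r_e$. It is proved in \cite{ACKLM} that no source beyond the critical radius $r_*=\sqrt{r_e^3/r_i}$ makes the power blow up. An ellipse with semi-axes $a>b$ has the simple eigenvalues $\pm\frac12\rho^n$ with $\rho=(a-b)/(a+b)$, and the role of the critical circle is played by a confocal ellipse \cite{AK}. One would like to know how much of the structure, and of its cloaking behavior, is encoded in such a sequence.

Let us formulate the problem. Let $\Sigma\subset\RR^2=\CC$ be a Jordan domain or a shell $\Omega\setminus\ol D$, with real-analytic boundary $\Gamma$ and outward normal $\nu$. Put
$$
\KK^*[\varphi](x)=\frac1{2\pi}\int_\Gamma\frac{\langle x-y,\nu(x)\rangle}{|x-y|^2}\varphi(y)\,d\sigma(y),\qquad x\in\Gamma .
$$
For a shell this is the operator of \cite{ACKLM}. The \emph{NP spectrum} of $\Sigma$ is the list of eigenvalues, with multiplicities, of $\KK^*$ on densities that have mean zero on each component of $\Gamma$. It is symmetric about $0$, and we write $\lambda_1\ge\lambda_2\ge\cdots$ for its positive part. It is unchanged by M\"obius transformations and their complex conjugates \cite{S57,S59}. We call two domains \emph{equivalent} if such a map carries one onto the other. The inverse spectral problem asks whether the NP spectrum determines $\Sigma$ up to equivalence.

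The disk is determined by its spectrum (see \cite{MS}), and in higher dimensions the ball is determined by its first nontrivial eigenvalue \cite{CS}. Recently Ammari and Colbrook \cite{AC} found a pair of inequivalent isospectral domains, bounded by lemniscates of degree seven. They also proved uniqueness within certain finite-dimensional families near the disk. Their pair comes from a special polynomial identity. As far as we know, no nontrivial isospectral \emph{deformation} has been found, and it was not known whether the ellipse or the annulus is determined by its spectrum. For the Laplacian, ellipses of small eccentricity are spectrally determined \cite{HZ}.

We show that the NP spectrum determines neither of them, and we describe the isospectral sets near an ellipse.

First, the domains near any non-circular ellipse, in a natural Banach family, are parametrized by two independent data (Theorem \ref{ellipse}). One is the spectrum. It can be \emph{any} sequence for which $\sup_n n^2|2\rho^{-n}\lambda_n-1|$ is small enough. The other is an asymmetry parameter that ranges over an open subset of an infinite-dimensional space. So each of these spectra, including that of the ellipse, belongs to an infinite-dimensional manifold of strictly convex analytic domains. Exactly one domain of this manifold is symmetric about both axes.

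Second, this flexibility persists far from ellipses. It holds for a dense set of the domains obtained from an ellipse by a conformal map that is univalent up to the critical ellipse (Theorem \ref{general}). These domains approximate every planar continuum in the Hausdorff distance (Corollary \ref{continuum}).

Third, for every $\rho\in(0,1)$ there is an infinite-dimensional family of shells whose spectrum is exactly \eqref{annulus} (Theorem \ref{shell}). In these shells the power blows up for every dipole outside the structure, except possibly for dipoles on one bounded arc (Theorem \ref{blowup}). Thus they have no critical radius.

The main difficulty is that infinitely many exponentially small eigenvalues must be held exactly fixed. We write the Bergman-Schiffer form \cite{BS} of the NP operator in a Chebyshev basis. There it becomes a graded matrix, whose eigenvalues can be controlled with small \emph{relative} error. The use of Schur complements for graded matrices is familiar from numerical linear algebra \cite{BD}. As in \cite{AC}, the linearization is a weighted Hankel matrix; isospectral sets of ordinary Hankel operators were studied in \cite{GG}. The splitting of the parameters into a spectral part and a free part is modelled on Sturm-Liouville theory \cite{PT}. For the shell, the double multiplicities require in addition that infinitely many interaction terms be cancelled.

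Section 2 derives the matrix form of $\KK^*$, and Section 3 studies graded operators. The isospectral deformations are constructed in Section 4. Shells and their resonance are the subject of Section 5.

\section{Layer potential formulation}

\subsection{Reduction to the Bergman space}

Let $\Hc$ be the real Hilbert space of single layer potentials whose densities lie in $H^{-1/2}(\Gamma)$ and have mean zero on each component of $\Gamma$. Its norm is $\|\nabla u\|_{L^2(\RR^2)}$. We identify a density with its potential, so that $\KK^*$ acts on $\Hc$. The jump relations give
\begin{equation}\label{form}
\int_\Sigma\nabla u\cdot\nabla v=\int_{\RR^2}\nabla\big((\tfrac12I-\KK^*)u\big)\cdot\nabla v
\end{equation}
for $u\in\Hc$ and every $v$ with finite Dirichlet integral. This is the symmetrization of \cite{KPS,ACKLM}. Both $\Hc$ and \eqref{form} are M\"obius invariant.

Put $U=\Sigma$ for a Jordan domain, and $U=(\CC\cup\{\infty\})\setminus\ol\Sigma$ for a shell. In both cases the components of $U$ are simply connected. After a M\"obius transformation we may assume that $U$ is bounded. Let $A^2(U)$ be the space of square integrable holomorphic functions, with the real inner product $\re\int_Uf\bar g$. Define
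$$
Tu=2\p_zu|_U,\qquad \Lc f(z)=\frac1\pi\,\mathrm{p.v.}\!\int_U\frac{\ol{f(w)}}{(z-w)^2}\,dA(w),\quad z\in U .
$$
The next lemma is classical \cite{BS,S57,S59}. We include the proof because we shall need the map $T$.

\begin{lem}\label{bergman}
The operator $T:\Hc\to A^2(U)$ and its adjoint are injective, and
$$
T^*T=\tfrac12I\mp\KK^*,\qquad TT^*=\tfrac12(I-\Lc),
$$
with the upper sign for a Jordan domain and the lower sign for a shell. Moreover, $2\KK^*$ is unitarily equivalent to $\Lc$.
\end{lem}

\begin{proof}
The first identity is \eqref{form}. An element $f$ of $A^2(U)$ represents the gradient $X$ of a real harmonic function on $U$. Let $\nabla v$ be the orthogonal projection of $\chi_UX$ onto the gradient fields in $L^2(\RR^2)$. Then $\Delta v$ is, up to sign, the normal component of $X$ on $\Gamma$. This has mean zero on each component of $\Gamma$, so $v\in\Hc$ and $v=T^*f$. In complex notation the projection is $g\mapsto\frac12(g+B\bar g)$, where $B$ is the Beurling transform, with kernel $-\pi^{-1}(z-w)^{-2}$. This gives the second identity.

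If $T^*f=0$, then $X$ has zero normal component, so $X=0$. If $Tu=0$, then $u$ is constant on each component of $\Gamma$, so its energy vanishes by the mean-zero condition. The polar decomposition of $T$ now shows that $2\KK^*$ is unitarily equivalent to $\pm\Lc$. Multiplication by $i$ conjugates $\Lc$ to $-\Lc$.
\end{proof}

\subsection{The Chebyshev basis}

Fix $\rho\in(0,1)$ and write $z=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|\ge1$. The Chebyshev polynomials are $T_n(z)=\frac12(\zeta^n+\zeta^{-n})$. Let
$$
\Ec=\{z:|\zeta|<\rho^{-1/2}\},\qquad \Ec_*=\{z:|\zeta|<\rho^{-1}\}.
$$
Every non-circular ellipse is similar to some $\Ec$, and $\Ec_*$ is its critical ellipse \cite{AK}. The functions
$$
e_n=\frac{\rho^{n/2}}{\sqrt\pi\,\gamma_n}T_n',\qquad \gamma_n=\tfrac12\sqrt{n(1-\rho^{2n})},\qquad n\ge1,
$$
form a complex orthonormal basis of $A^2(\Ec)$.

Let $v=\ol{T_n}-\rho^nT_n$ in $\Ec$ and $v=\frac12(\rho^{-n}-\rho^n)\zeta^{-n}$ outside $\Ec$. Then $v$ is continuous and $\bar\p v=\chi_\Ec\ol{T_n'}$. Since $B\bar\p v=\p v$, it follows that $\Lc e_n=\rho^ne_n$ when $U=\Ec$.

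For a function $g(z,w)=\sum_{m,n\ge0}g_{mn}T_m(z)T_n(w)$ and a function $\Psi$ of one variable, put
$$
W[g]_{mn}=\gamma_m\gamma_n\rho^{-m-n}g_{mn}\quad(m,n\ge1),\qquad Q\Psi(z,w)=\frac{\Psi(z)-\Psi(w)}{z-w}.
$$
Let $U=\Psi(\Ec)$, with $\Psi$ univalent near $\ol\Ec$. The unitary map $f\mapsto(f\circ\Psi)\Psi'$ turns the kernel $(z-w)^{-2}$ into
$$
\frac{\Psi'(z)\Psi'(w)}{(\Psi(z)-\Psi(w))^2}=\frac1{(z-w)^2}+\p_z\p_w\log Q\Psi(z,w).
$$
In the basis $(e_n)$ the operator $\Lc$ therefore becomes
\begin{equation}\label{graded}
\Ab=\Db^{1/2}(\Jb+\Wb)\Db^{1/2},\qquad (\Db x)_n=\rho^nx_n,\quad \Jb x=\bar x,\quad \Wb x=W\bar x,
\end{equation}
with $W=W[\log Q\Psi]$. Since $W$ equals its transpose, $\Wb$ is symmetric for the real inner product.

Now suppose that $U$ has two components, parametrized over $\Ec$ by $\Psi_1$ and by $1/(i\tau\Psi_2)$, where $\tau\ne0$ is small. The kernel is M\"obius invariant. So \eqref{graded} holds again, now on $\ell^2(\mathbb N;\CC^2)$, with
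\begin{equation}\label{twoblock}
W=\begin{bmatrix}W[\log Q\Psi_1]&G\\ G^T&W[\log Q\Psi_2]\end{bmatrix},\qquad
G=W\big[\log(1-i\tau\Psi_1(z)\Psi_2(w))\big].
\end{equation}

\subsection{Perturbations of the ellipse}

For $0<\theta\le1$ we use four Banach spaces:
\begin{align*}
X_\theta&:\ \text{complex sequences }(h_\ell)_{\ell\ge1},&&\|h\|=\sup\theta^{-\ell}\ell^3|h_\ell|;\\
Y_\theta&:\ \text{real sequences }(y_n)_{n\ge1},&&\|y\|=\sup\theta^{-2n}n^2|y_n|;\\
\Bc_\theta&:\ \text{functions }g(z,w),&&\|g\|=\sup(\rho\theta)^{-m-n}(1+m+n)^3|g_{mn}|;\\
\Mc_\theta&:\ \text{matrices }(W_{mn}),&&\|W\|=\sup\theta^{-m-n}(mn)^{-1/2}(m+n)^3|W_{mn}|.
\end{align*}
The map $g\mapsto W[g]$ is bounded from $\Bc_\theta$ to $\Mc_\theta$. Elements of $\Bc_\theta$ are continuous on $\ol{\Ec_*}\times\ol{\Ec_*}$. Every function holomorphic near this set belongs to $\Bc_1$.

The space $\Bc_\theta$ is a Banach algebra under an equivalent norm. To see this, pass to Laurent series and use
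$$
\sum_{k\in\mathbb Z^2}(1+|k|)^{-3}(1+|j-k|)^{-3}\le C(1+|j|)^{-3}.
$$
In particular, $g\mapsto\log(1+g)$ is analytic near $0$ in $\Bc_\theta$.

For $h\in X_\theta$ define
$$
p_h=\frac14\sum_{\ell\ge1}h_\ell\rho^\ell(T_{\ell+1}-T_{\ell-1}).
$$
Note that $p_h(\pm1)=0$. The relation $2zT_m=T_{m+1}+T_{|m-1|}$ gives, by telescoping,
\begin{equation}\label{hankel}
Qp_h(z,w)=\sum_{\ell\ge1}h_\ell\rho^\ell\mathop{{\sum}''}_{m+n=\ell}T_m(z)T_n(w),
\end{equation}
where the terms with $m=0$ or $n=0$ are halved. Thus $h\mapsto Qp_h$ is injective and bounded from $X_\theta$ to $\Bc_\theta$. For small $h$ the map $z+p_h$ is injective on $\ol{\Ec_*}$. The matrix $W[\log Q(z+p_h)]$ depends analytically on $h$, and
\begin{equation}\label{linear}
W[\log Q(z+p_h)]=\big(\gamma_m\gamma_nh_{m+n}\big)_{m,n\ge1}+O(\|h\|^2)\quad\text{in }\Mc_\theta .
\end{equation}

The following lemma will show that different parameters give different shapes.

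\begin{lem}\label{unique}
Let $\Psi_1,\Psi_2$ be continuous injective maps from $\ol{\Ec_*}$ to the Riemann sphere, meromorphic in $\Ec_*$. If $\Psi_1(\Ec)=\Psi_2(\Ec)$, then $\Psi_2(z)=\Psi_1(\pm z)$.
\end{lem}

\begin{proof}
Let $S=[-1,1]$, and let $\beta=\Psi_1^{-1}\circ\Psi_2$, which is an automorphism of $\Ec$. Let $\sigma$ be the reflection $\zeta\mapsto1/(\rho\bar\zeta)$. It fixes $\p\Ec$ and maps $\Ec\setminus S$ onto $\Ec_*\setminus\ol\Ec$.

The anti-meromorphic functions $\Psi_1\circ\sigma$ on $\Ec\setminus S$ and $\Psi_2\circ\sigma\circ\beta^{-1}$ on $\Ec\setminus\beta(S)$ agree on $\p\Ec$. The sets $S$ and $\beta(S)$ are hyperbolic geodesic segments of $\Ec$, so their union does not separate $\Ec$. Hence the two functions agree off this union.

At an interior point of $S$ the first function has two different one-sided limits, because $\Psi_1$ is injective on $\p\Ec_*$. Therefore $S\subset\beta(S)$. The two segments have the same hyperbolic length, so they coincide. Thus $\beta$ fixes or exchanges $\pm1$, and $\beta(z)=\pm z$.
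\end{proof}

\section{Spectral properties of graded operators}

Let $d=1$ or $2$, and regard $\ell^2(\mathbb N;\CC^d)$ as $\ell^2(\mathbb N;\RR^{2d})$. Then $\Db$ and $\Jb$ are diagonal, and $\Wb$ is a real symmetric matrix whose blocks satisfy the bounds that define $\Mc_\theta$.

In estimates we also allow $\Wb$ to have complex entries. This complexification is unrelated to the identification $\CC^d=\RR^{2d}$. It lets us use Cauchy's inequalities. It also lets us use the fact that a bounded map into a weighted $\ell^\infty$ space is holomorphic when its components are \cite[Appendix A]{PT}.

Let $P_n$ be the orthogonal projection onto the eigenspace of $\Jb\Db$ for the eigenvalue $\rho^n$. This space has dimension $d$ and consists of the real vectors supported at the index $n$. Elements of $\Mc_\theta$ are Hilbert-Schmidt operators, and
\begin{equation}\label{rows}
\|P_n\Wb\|+\|\Wb P_n\|\le C\theta^nn^{-3/2}\|\Wb\|_{\Mc_\theta},\qquad
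\|P_n\Wb P_n\|\le C\theta^{2n}n^{-2}\|\Wb\|_{\Mc_\theta}.
\end{equation}

Put
$$
\Oc=\{s\in\CC:\re(1+s)>0,\ \rho^{3/4}<|1+s|<\rho^{-3/4}\}.
$$
Fix $s_0>0$ such that $\rho^{1/2}<1\pm s_0<\rho^{-1/2}$. For $s\in\Oc$ define the diagonal operator
$$
\Lambda_n(s)=\Db\big(\Jb\Db-\rho^n(1+s)\big)^{-1}(I-P_n).
$$
Its entries at the index $m$ satisfy
\begin{equation}\label{Lambda}
|\Lambda_n(s)_m|\le C\min(1,\rho^{m-n}),
\end{equation}
where $C$ depends only on $\rho$. Whenever the inverse exists, let
$$
M_n(s,\Wb)=P_n\Wb\big(I+\Lambda_n(s)\Wb\big)^{-1}P_n,
$$
regarded as a $d\times d$ matrix.

\begin{lem}\label{schur}
Let $\Wb_*\in\Mc_\theta$ be real and symmetric, and suppose that $\Jb+\Wb_*$ is invertible. Then there are an integer $N\ge0$ and a complex neighborhood $\mathcal V$ of $\Wb_*$ in $\Mc_\theta$ such that the following hold for $n>N$, $s\in\Oc$ and $\Wb\in\mathcal V$.
\begin{itemize}
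\item[{\rm(i)}] The inverses $(I+\Lambda_n(s)\Wb)^{-1}$ are uniformly bounded. The matrix $M_n$ is holomorphic in $(s,\Wb)$, and
\begin{equation}\label{Mest}
\|M_n\|\le s_0/2,\qquad \|M_n-P_n\Wb P_n\|\le C\theta^{2n}n^{-3}\|\Wb\|^2_{\Mc_\theta}.
\end{equation}
\item[{\rm(ii)}] If $s$ is real and $\Wb$ is real and symmetric, then the eigenvectors of $\Ab$ for the eigenvalue $\rho^n(1+s)$ are exactly the vectors
$$
\psi=\Db^{-1/2}\big(I+\Lambda_n(s)\Wb\big)^{-1}\xi,\qquad 0\ne\xi\in\ker\big(M_n(s,\Wb)-s\big).
$$
\item[{\rm(iii)}] If $d=1$, the equation $s=M_n(s,\Wb)$ has exactly one solution $s_n(\Wb)$ in $\Oc$, and this solution is holomorphic in $\Wb$. For real symmetric $\Wb$, the eigenvalues of $\Ab$ in $(0,\rho^{N+1/2}]$ are the numbers $\rho^n(1+s_n)$, $n>N$. They are simple and smaller than $\rho^{N+1/2}$.
\end{itemize}
The integer $N$ may be replaced by any larger one. If $\Wb_*=0$, one can take $N=0$, and $\|\Ab\|<\rho^{1/2}$ on $\mathcal V$.
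\end{lem}

\begin{proof}
As $n\to\infty$, the operators $\Lambda_n(s)$ converge strongly to $\Jb$, uniformly in $s$. Since $\Wb_*$ is compact, $I+\Lambda_n(s)\Wb_*$ converges in norm to the invertible operator $\Jb(\Jb+\Wb_*)$. This gives the uniform bounds for large $n$ and for $\Wb$ near $\Wb_*$. If $\Wb_*=0$, it gives them for all $n$. The identity
$$
M_n=P_n\Wb P_n-P_n\Wb(I+\Lambda_n\Wb)^{-1}\Lambda_n\Wb P_n
$$
and \eqref{rows} now prove (i), after enlarging $N$ or shrinking $\mathcal V$.

Let $\mu=\rho^n(1+s)$ and $x=\Db^{1/2}\psi$. The equation $\Ab\psi=\mu\psi$ reads
$$
(\Jb\Db-\mu)\psi+\Db^{1/2}\Wb x=0.
$$
Its components in the kernel and in the range of $P_n$ are equivalent, respectively, to
$$
(I+\Lambda_n\Wb)x=P_nx\qquad\text{and}\qquad P_n\Wb x=sP_nx .
$$
Hence $\xi=P_nx$ lies in the kernel of $M_n-s$. Conversely, given such a $\xi$, the vector $x=(I+\Lambda_n\Wb)^{-1}\xi$ satisfies both equations. The vector $\Db^{-1/2}x=\Db^{-1/2}(\xi-\Lambda_n\Wb x)$ belongs to $\ell^2$ by \eqref{Lambda}. This proves (ii).

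Every solution of $s=M_n(s,\Wb)$ satisfies $|s|\le s_0/2$. By Rouch\'e's theorem on $|s|=s_0$, there is exactly one solution and it is a simple zero. It is therefore holomorphic in $\Wb$, and it is real when $\Wb$ is real. Every $\mu\in(0,\rho^{N+1/2}]$ has the form $\rho^n(1+s)$ with $n>N$ and $s\in\Oc$, so (iii) follows from (ii). The last assertion follows from $\|\Ab\|\le\rho(1+\|\Wb\|)$.
\end{proof}

When $\Jb+\Wb$ is invertible, $\Ab$ is injective. Also, $x\mapsto ix$ anticommutes with $\Ab$. So in all the situations below, the positive eigenvalues determine the whole spectrum.

\section{Isospectral deformations}

In this section $\theta=1$. Let $X=\{h\in X_1:p_h(0)=0\}$, regarded as a real Banach space. We split it as $X=X^s\oplus X^a$, where
$$
X^s=\{h\in X_1:\ h_{2n-1}=0,\ h_{2n}\in\RR\ \text{for all }n\},\qquad
X^a=\{h\in X:\ \re h_{2n}=0\ \text{for all }n\}.
$$
Both summands are infinite-dimensional. We write $h=h^s+h^a$. Since $\gamma_n^2$ is comparable to $n$, the map
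\begin{equation}\label{L0}
L_0:X^s\to Y_1,\qquad (L_0h)_n=\gamma_n^2h_{2n},
\end{equation}
is an isomorphism.

We call $\Psi$ \emph{admissible} if it is holomorphic and injective in a neighborhood of $\ol{\Ec_*}$. For such a map and for small $h\in X$, put
$$
\Psi_h=\Psi+\Psi'p_h,\qquad \Omega_h=\Psi_h(\Ec).
$$
We have $Q[\Psi'p_h]=\Psi'(z)Qp_h+p_h(w)Q[\Psi']$. Writing $\Psi'(z)/Q\Psi=1+(z-w)A_1$, we obtain
\begin{equation}\label{factor}
Q\Psi_h=Q\Psi\cdot\big(1+Qp_h+A_1p_h(z)+A_2p_h(w)\big),
\end{equation}
where $A_1$ and $A_2=Q[\Psi']/Q\Psi-A_1$ are holomorphic near $\ol{\Ec_*}\times\ol{\Ec_*}$. Hence $\Psi_h$ is injective on $\ol{\Ec_*}$, and $W[\log Q\Psi_h]\in\Mc_1$ depends analytically on $h$.

\begin{lem}\label{finite}
An equivalence class of domains contains $\Omega_h$ for at most four values of $h$.
\end{lem}

\begin{proof}
Suppose that $\Omega_{h'}=m(\Omega_h)$. By Lemma \ref{unique}, $\Psi_{h'}(z)=m(\Psi_h(\pm z))$ if $m$ is a M\"obius map, and $\Psi_{h'}(z)=m(\Psi_h(\pm\bar z))$ if $m$ is the conjugate of one. Both $\Psi_h$ and $\Psi_{h'}$ agree with $\Psi$ at $-1,0,1$. In each of the four cases this determines $m$, and hence $h'$.
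\end{proof}

If the two sides of a curve are allowed to be interchanged, the bound four becomes eight.

Define $s(h)=(s_n(h))_{n\ge1}$ by
$$
\lambda_n(\Omega_h)=\tfrac12\rho^n\big(1+s_n(h)\big).
$$
We say that $\Psi$ is \emph{regular} if the map
$$
h\mapsto\big(s(h),h^a\big)
$$
is a real-analytic diffeomorphism from a neighborhood of $0$ in $X$ onto an open subset of $Y_1\times X^a$. We may take this subset to be a product of balls. For a regular map, every sequence close to $s(0)$ in $Y_1$ is realized. The domains that realize it form an analytic manifold parametrized by a ball of $X^a$. By Lemma \ref{finite}, this manifold is infinite-dimensional even modulo equivalence.

\subsection{Ellipses}

\begin{thm}\label{ellipse}
For every $\rho\in(0,1)$, the map $\Psi(z)=z$ is regular. Consequently there is $\epsilon>0$ with the following property. Let $(\mu_n)$ be any real sequence such that
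$$
\sup_{n\ge1}n^2\,|2\rho^{-n}\mu_n-1|<\epsilon .
$$
Then there is an analytic family of strictly convex domains with real-analytic boundaries, parametrized by $\{h^a\in X^a:\|h^a\|<\epsilon\}$, all of which have the NP spectrum $\{\pm\mu_n\}$. At most four members of the family lie in any equivalence class, and exactly one is symmetric about both axes. For $\mu_n=\frac12\rho^n$, the symmetric member is the ellipse $\Ec$.
\end{thm}

\begin{proof}
Apply Lemma \ref{schur} with $\Wb_*=0$ and $d=1$. For $\Wb x=W\bar x$ we have $P_n\Wb P_n=\re W_{nn}$. By \eqref{rows} and \eqref{Mest}, the map $\Wb\mapsto(s_n(\Wb))_n$ is bounded, and hence holomorphic, with values in the complexification of $Y_1$. Together with \eqref{linear}, this shows that $s(h)$ is real-analytic and that
$$
s(h)=L_0h^s+O(\|h\|^2)\quad\text{in }Y_1 .
$$
Regularity follows from \eqref{L0} and the inverse function theorem.

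As $h\to0$, the map $\Psi_h$ tends to the identity uniformly on $\ol{\Ec_*}$, hence in $C^2(\ol\Ec)$. So $\Omega_h$ is strictly convex for small $h$.

By Lemma \ref{unique} and $\Psi_h(\pm1)=\pm1$, the domain $\Omega_h$ is symmetric about both axes if and only if $\Psi_h$ is odd and real on the real axis. This happens exactly when $h^a=0$. The statement about equivalence classes is Lemma \ref{finite}.
\end{proof}

In particular, any one eigenvalue of an ellipse can be moved while all the other positive eigenvalues stay fixed.

\subsection{Conformal images of ellipses}

We now drop the assumption that the domain is close to an ellipse.

\begin{thm}\label{general}
Let $\Psi$ be any admissible map. There are complex numbers $t$ arbitrarily close to $1$ for which $z\mapsto\Psi(tz)$ is regular.
\end{thm}

\begin{proof}
Put $\Psi^t(z)=(\Psi(tz)-\Psi(0))/t$, with $\Psi^0(z)=\Psi'(0)z$. Since $\Ec_*$ is convex and contains $0$, the map $\Psi^t$ is admissible for all $t$ in a connected complex neighborhood $\mathcal U$ of $[0,1]$. Regularity is unchanged by similarities, so it suffices to consider $\Psi^t$.

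The compact matrix $W[\log Q\Psi^t]$ is holomorphic in $t$ and vanishes at $t=0$. By the analytic Fredholm theorem, $I+W[\log Q\Psi^t]$ is invertible outside a discrete subset of $\mathcal U$. This is equivalent to the invertibility of $\Jb+\Wb$. Choose $t_1$ outside the discrete set and as close to $1$ as we wish. Join $0$ to $t_1$ by a real-analytic path $t(r)$, $0\le r\le1$, that avoids the set.

By compactness, Lemma \ref{schur} applies with a single $N$ to all the maps $\Psi^{t(r)}_h$ with $0\le r\le1$ and $h$ small. The number $\rho^{N+1/2}$ is never an eigenvalue of the corresponding operators $\Ab$. So the number of eigenvalues above it is constant, and it equals $N$, its value at $r=0$, $h=0$. Let $\pi_j$ be the sum of the $j$-th powers of these $N$ eigenvalues. It is the trace of $\Ab^j$ times a Riesz projection, so it is analytic in $(r,h)$. Therefore
$$
\Phi(r,h)=(\pi_1,\ldots,\pi_N,s_{N+1},s_{N+2},\ldots)
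$$
is an analytic map with values in $Y_1$. Let $L(r):X^s\to Y_1$ be its derivative with respect to $h^s$ at $h=0$.

We claim that $L(r)-L_0$ is compact. By \eqref{Mest} and Cauchy's inequality, for $n>N$ the derivative of $s_n-\re W_{nn}$ in the direction $h$ is $O(n^{-3}\|h\|)$. By \eqref{factor}, the derivative of $W_{nn}$ is
$$
\gamma_n^2h_{2n}+W[A_1p_h(z)+A_2p_h(w)]_{nn}.
$$
The function $A_1(z,w)p_h(z)$ is holomorphic and bounded by $C\|h\|$ for $z\in\Ec_*$ and for $w$ in a strictly larger confocal ellipse. So its $(n,n)$ Chebyshev coefficient is $O(\rho^{2n}q^n\|h\|)$ for some $q<1$. The same holds for $A_2(z,w)p_h(w)$. Hence
$$
|((L(r)-L_0)h)_n|\le Cn^{-3}\|h\|,
$$
and such sequences form a relatively compact subset of $Y_1$ when $\|h\|\le1$. This proves the claim.

At $r=0$ the domain is an ellipse. There $L(0)$ is $L_0$ followed by a Vandermonde-type map in the first $N$ coordinates, which is invertible because the numbers $\rho^n$ are distinct. By the analytic Fredholm theorem, $L(r)$ is invertible for all but finitely many $r\in[0,1]$.

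Fix such an $r$ close to $1$. Then $h\mapsto(\Phi(r,h),h^a)$ is a local analytic diffeomorphism. In particular, $(\pi_1,\ldots,\pi_N)$ covers a full neighborhood in $\RR^N$. So every real monic polynomial close to the one whose roots are the first $N$ eigenvalues has only real roots. This forces those eigenvalues to be distinct. We may then replace $\pi_1,\ldots,\pi_N$ by $s_1,\ldots,s_N$ as analytic coordinates. Thus $\Psi^{t(r)}$ is regular.
\end{proof}

\begin{cor}\label{continuum}
Every compact connected subset of the plane is a Hausdorff limit of analytic Jordan domains, each of which admits an infinite-dimensional family of isospectral deformations modulo equivalence.
\end{cor}

\begin{proof}
Such a set can be approximated by a smooth simple arc. Hence it can be approximated by an arc $\Psi([-1,1])$, where $\Psi$ is a polynomial that is injective and has nonzero derivative on $[-1,1]$. As $\rho\to1$, the ellipse $\Ec_*$ shrinks to $[-1,1]$. So for $\rho$ close to $1$ the map $\Psi$ is admissible and $\Psi(\Ec)$ is close to the arc. Now apply Theorem \ref{general}.
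\end{proof}

\section{Anomalous resonance in shells isospectral to an annulus}

In this section $\theta=1/3$ and $\Psi_h=z+p_h$ for small $h\in X_\theta$. We no longer require $p_h(0)=0$. For small $h,\eta\in X_\theta$ and small real $\tau\ne0$, define
\begin{equation}\label{shelldef}
D=\Psi_h(\Ec),\qquad (\CC\cup\{\infty\})\setminus\ol\Omega=\Big\{\frac1{i\tau\Psi_\eta(w)}:w\in\Ec\Big\}.
\end{equation}
Since $\Psi_\eta$ has a zero in $\Ec$, the domain $\Omega$ is bounded. It contains $\ol D$. The shell $\Sigma=\Omega\setminus\ol D$ is not equivalent to an annulus, because $D$ is close to $\Ec$ and so is not a disk. Its NP operator is described by \eqref{graded} and \eqref{twoblock}, with $\Psi_1=\Psi_h$ and $\Psi_2=\Psi_\eta$.

\subsection{Construction of the shells}

\begin{thm}\label{shell}
For every $\rho\in(0,1)$ there is an infinite-dimensional analytic family of distinct shells \eqref{shelldef} whose NP spectrum is exactly \eqref{annulus}, the spectrum of the annulus with $r_i/r_e=\rho$.
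\end{thm}

\begin{proof}
We use Lemma \ref{schur} with $\Wb_*=0$ and $d=2$. Let $\varepsilon_n^1,\varepsilon_n^2$ be the standard basis of the range of $P_n$. Write $\Lambda_n=\Lambda_n(0)$, and let $M_n^{jk}$ be the entries of the symmetric matrix $M_n(0,\Wb)$.

\medskip\noindent\emph{Step 1: reduction.}
It is enough to arrange that $M_n(0,\Wb)=0$ for all $n$. Indeed, $\rho^n$ is then a double eigenvalue of $\Ab$. By \eqref{Mest} and Schwarz's lemma, $\|M_n(s,\Wb)\|\le|s|/2$ for $|s|\le s_0$. So $M_n(s,\Wb)-s$ is invertible for every $s\in\Oc\setminus\{0\}$, and $\Ab$ has no other positive eigenvalues.

\medskip\noindent\emph{Step 2: symmetry.}
We take all the $h_\ell$ real. We take $\eta_\ell$ real for even $\ell$ and purely imaginary for odd $\ell$. Then
$$
\ol{\Psi_h(\bar z)}=\Psi_h(z),\qquad \ol{\Psi_\eta(-\bar w)}=-\Psi_\eta(w).
$$
It follows that the first diagonal block of $W$ is real, that conjugation multiplies the $(m,n)$ entry of the second by $(-1)^{m+n}$, and that $\ol{G_{mn}}=(-1)^nG_{mn}$. Hence $\Wb$ commutes with the orthogonal involution
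$$
(x,y)\mapsto\big(\bar x,((-1)^n\bar y_n)_n\big).
$$
So does $\Lambda_n$. This involution fixes $\varepsilon_n^1$ and multiplies $\varepsilon_n^2$ by $(-1)^n$. Therefore $M_n^{12}=0$ for all odd $n$.

\medskip\noindent\emph{Step 3: the off-diagonal entries.}
Put $\omega_n=\theta^nn^{-5/2}$. Since $\theta<1$, the definition of $\Mc_\theta$ gives
\begin{equation}\label{column}
\|\Wb P_n\|\le C\omega_n\|\Wb\|_{\Mc_\theta}.
\end{equation}
Expand the logarithm in \eqref{twoblock} in powers of $\tau\Psi_h(z)\Psi_\eta(w)$. By the algebra property, the $m$-th Chebyshev coefficient of $\Psi_h^j$ is at most $C^j(\rho\theta)^m(1+m)^{-3}$. Hence
\begin{equation}\label{Gest}
|G_{mn}|\le C|\tau|\omega_m\omega_n,\qquad \p_\tau G_{mn}|_{\tau=0}=-i\,a_m(h)a_n(\eta),
\end{equation}
where $a_m(h)$ is $\gamma_m\rho^{-m}$ times the $m$-th Chebyshev coefficient of $\Psi_h$. In particular, $G$ is small in $\Mc_\theta$.

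Write $\Wb=\Wb_0+\Gb$, where $\Wb_0$ consists of the two diagonal blocks in \eqref{twoblock}. We have
$$
\Wb(I+\Lambda_n\Wb)^{-1}-\Wb_0(I+\Lambda_n\Wb_0)^{-1}=(I+\Wb_0\Lambda_n)^{-1}\Gb(I+\Lambda_n\Wb)^{-1}.
$$
Since $\Wb_0$ does not couple the two components, this gives
$$
M_n^{12}=\big\langle(I+\Lambda_n\Wb_0)^{-1}\varepsilon_n^1,\ \Gb(I+\Lambda_n\Wb)^{-1}\varepsilon_n^2\big\rangle .
$$
By \eqref{column}, the vectors $(I+\Lambda_n\Wb_0)^{-1}\varepsilon_n^1$ and $(I+\Lambda_n\Wb)^{-1}\varepsilon_n^2$ differ from $\varepsilon_n^1$ and $\varepsilon_n^2$ by $O(\omega_n)$ in $\ell^2$. So \eqref{Gest} gives $|M_n^{12}|\le C|\tau|\omega_n^2$. The same bounds hold when the real parameters are complexified. Hence the sequence $(\tau^{-1}\omega_n^{-2}M_n^{12})_n$ is analytic in $(h,\eta,\tau)$ with values in $\ell^\infty$, including at $\tau=0$.

For a single curve with small parameter $h\in X_\theta$, let $\varepsilon_n$ be the $n$-th unit vector and put
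$$
x^{(n)}=(I+\Lambda_n\Wb)^{-1}\varepsilon_n,\qquad \alpha_n(h)=\sum_{m\ge1}a_m(h)\ol{x^{(n)}_m}.
$$
By the same estimates, $(\alpha_n(h)/\omega_n)_n$ is real-analytic with values in $\ell^\infty$. It is real when $h$ is real. From \eqref{Gest} we obtain
\begin{equation}\label{tau0}
\tau^{-1}M_n^{12}\big|_{\tau=0}=\re\big(-i\alpha_n(h)\alpha_n(\eta)\big)=\alpha_n(h)\,\im\alpha_n(\eta).
\end{equation}

We now linearize $\alpha_n$ at $h=0$ for $n\ge2$. At $h=0$ we have $a_m=0$ for $m\ge2$, $a_1=\gamma_1/\rho$, and $x^{(n)}=\varepsilon_n$. Thus $\alpha_n(0)=0$. The definition of $p_h$ gives
$$
a_n(h)=\tfrac14\gamma_n(\rho^{-1}h_{n-1}-\rho h_{n+1}).
$$
By \eqref{linear}, to first order in $h$,
$$
\ol{x^{(n)}_1}=-\gamma_1\gamma_n\Big(\frac{\re h_{n+1}}{1-\rho^{n-1}}+i\,\frac{\im h_{n+1}}{1+\rho^{n-1}}\Big).
$$
Since $\gamma_1^2=(1-\rho^2)/4$, it follows that
\begin{equation}\label{alpha}
\alpha_n(h)=\frac{\gamma_n}{4\rho}\big(h_{n-1}-\kappa_n^-\re h_{n+1}-i\kappa_n^+\im h_{n+1}\big)+O(\omega_n\|h\|^2),
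\end{equation}
where
$$
\kappa_n^\pm=\rho^2+\frac{1-\rho^2}{1\pm\rho^{n-1}}\in(0,3).
$$

\medskip\noindent\emph{Step 4: solution of the equations.}
It remains to solve
\begin{equation}\label{system}
M_n^{11}=0,\quad M_n^{22}=0\quad(n\ge1),\qquad \tau^{-1}\omega_n^{-2}M_n^{12}=0\quad(n\text{ even}).
\end{equation}
The left-hand sides define an analytic map into $Y_\theta\times Y_\theta\times\ell^\infty$. The unknowns are the even-indexed parts $h^{\rm ev},\eta^{\rm ev}$ and the odd-indexed part $h^{\rm od}$. The parameters are $\eta^{\rm od}$ and $\tau$.

At $\tau=0$ the first two groups of equations decouple. By \eqref{linear} and \eqref{Mest}, their left-hand sides are
$$
(\gamma_n^2h_{2n})_n+O(\|h\|^2)\qquad\text{and}\qquad(\gamma_n^2\eta_{2n})_n+O(\|\eta\|^2).
$$
Fix a small $\epsilon>0$, and put $\eta_\ell=i\epsilon\theta^\ell\ell^{-3}$ for odd $\ell$. The implicit function theorem gives $\eta^{\rm ev}=O(\epsilon^2)$ solving the second group. The derivative of that group with respect to $\eta^{\rm ev}$ is invertible there. Call the resulting sequence $\eta^0$. Since $3\theta^2=1/3$, formula \eqref{alpha} shows that for small $\epsilon$
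\begin{equation}\label{lower}
c\,\epsilon\,\omega_n\le\im\alpha_n(\eta^0)\le C\epsilon\,\omega_n\qquad\text{for all even }n .
\end{equation}

By \eqref{tau0}, the point $(h,\eta,\tau)=(0,\eta^0,0)$ solves \eqref{system}. At this point the derivative with respect to $(h^{\rm ev},\eta^{\rm ev},h^{\rm od})$ is block diagonal. The first two blocks are isomorphisms. The third block is
$$
h^{\rm od}\mapsto\Big(\frac{\im\alpha_n(\eta^0)}{\omega_n}\cdot\frac{\gamma_n}{4\rho\,\omega_n}\,\big(h_{n-1}-\kappa_n^-h_{n+1}\big)\Big)_{n\ {\rm even}} .
$$
The weighted shift $(h_\ell)\mapsto(\kappa^-_{\ell+1}h_{\ell+2})$ has norm at most $1/3$ on the odd-indexed sequences in $X_\theta$. Also, $\omega_n/\gamma_n$ is comparable to $\theta^{n-1}(n-1)^{-3}$. Together with \eqref{lower}, this shows that the third block is an isomorphism onto $\ell^\infty$.

The implicit function theorem now solves \eqref{system} for all small $\tau$ and all $\eta^{\rm od}$ near $(\eta^0)^{\rm od}$. Fix $\tau\ne0$. By Lemma \ref{unique}, different values of $\eta^{\rm od}$ give different outer boundaries.
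\end{proof}

\subsection{Blow-up of the power dissipation}

We consider the dielectric problem of \cite{ACKLM}. Let $\epsilon_\delta=-1+i\delta$ in $\Sigma$ and $\epsilon_\delta=1$ elsewhere. For a dipole $f=a\cdot\nabla\delta_y$, with $a\in\RR^2\setminus\{0\}$ and $y\notin\ol\Omega$, let $V_\delta$ solve
$$
\nabla\cdot\epsilon_\delta\nabla V_\delta=f\quad\text{in }\RR^2,\qquad V_\delta(x)\to0\quad\text{as }|x|\to\infty .
$$
The dissipated power is $E_\delta=\delta\int_\Sigma|\nabla V_\delta|^2$. In the annulus, $E_\delta$ stays bounded as $\delta\to0$ whenever $|y|>r_*$.

\begin{thm}\label{blowup}
Let $\Sigma$ be one of the shells of Theorem \ref{shell}, with $\eta$ sufficiently close to $\eta^0$. There is a compact arc in $\RR^2\setminus\ol\Omega$ such that
$$
\lim_{\delta\to0}E_\delta=\infty
$$
for every dipole located outside $\ol\Omega$ and off this arc. In particular, the power blows up for every sufficiently distant dipole.
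\end{thm}

\begin{proof}
The arc is the image of $[-1,1]$ under $1/(i\tau\Psi_\eta)$. We first check that it is bounded. By the symmetry in Step 2, the unique zero of $\Psi_\eta$ lies on the imaginary axis. The value $\Psi_{\eta^0}(0)$ is $i$ times an alternating series with strictly decreasing terms, so it is nonzero. Hence $\Psi_\eta$ does not vanish on $[-1,1]$.

Let $y=1/(i\tau\Psi_\eta(w))$, where $w=\frac12(\zeta+\zeta^{-1})$ and $1<|\zeta|<\rho^{-1/2}$. Let $\phi\in\Hc$ be a normalized eigenfunction of $\KK^*$ with eigenvalue $\lambda$. Then $|\lambda|\le\rho/2$.

Convolving $f$ with a small radial mollifier changes neither $E_\delta$ nor $\langle f,\phi\rangle$. So we may assume that $V_\delta$ has finite energy. Testing the equation with $\phi$ and using \eqref{form}, we get
$$
\int_\Sigma\nabla V_\delta\cdot\nabla\phi=\frac{(\frac12-\lambda)\,a\cdot\nabla\phi(y)}{2\lambda+i\delta(\frac12-\lambda)} .
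$$
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{power}
E_\delta\ge c\,\frac{\delta\,|a\cdot\nabla\phi(y)|^2}{\lambda^2+\delta^2}.
\end{equation}

Choose $n$ so that $\rho^{n+1}<\delta\le\rho^n$. By Lemma \ref{schur}(ii),
$$
\psi=\rho^{n/2}\Db^{-1/2}x,\qquad x=(I+\Lambda_n\Wb)^{-1}\varepsilon_n^2,
$$
is an eigenvector of $\Ab$ for the eigenvalue $\rho^n$. Also, $i\psi$ is an eigenvector for $-\rho^n$. We have $x=\varepsilon_n^2-\Lambda_n\Wb x$, and $\|\Wb x\|\le C\omega_n$ by \eqref{column}. So \eqref{Lambda} gives
\begin{equation}\label{vector}
|(\psi-\varepsilon_n^2)_m|\le C\omega_n\rho^{|m-n|/2}\qquad\text{for all }m .
\end{equation}

Put $q=\rho^{1/2}|\zeta|$, so that $\rho^{1/2}<q<1$. Since $T_m'(w)=m(\zeta^m-\zeta^{-m})/(\zeta-\zeta^{-1})$, the quantity $|e_m(w)|$ is comparable to $\sqrt m\,q^m$. Let $\psi^{(2)}$ be the component of $\psi$ that corresponds to the exterior domain. By \eqref{vector}, for large $n$,
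$$
\Big|\sum_m\psi^{(2)}_me_m(w)\Big|\ge(c-C\omega_n)\sqrt n\,q^n\ge\tfrac c2\sqrt n\,q^n .
$$

By Lemma \ref{bergman}, each of $\psi$ and $i\psi$ equals $T\phi$ for an eigenfunction $\phi$ of $\KK^*$ with $|\lambda|=\rho^n/2$ and with norm comparable to $1$. The two corresponding values of $a\cdot\nabla\phi(y)$ are, up to sign, the real and imaginary parts of a fixed nonzero multiple of the sum above. Applying \eqref{power} to the larger of the two, we obtain
$$
E_\delta\ge c\,\rho^{-n}\,n\,q^{2n}=c\,n\,|\zeta|^{2n}.
$$
The right-hand side tends to infinity as $\delta\to0$.
\end{proof}

\section{Conclusion}

We have shown that the NP spectrum does not determine a planar domain even locally, and even among strictly convex analytic domains. Near every non-circular ellipse, and near a dense set of its admissible conformal images, the spectrum can be prescribed freely, and each isospectral set is an infinite-dimensional manifold. The annulus shares its spectrum with shells that have no critical radius. So the cloaking theorem for the annulus depends on its eigenfunctions, and cannot be deduced from its eigenvalues alone.

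Our results do not cover every domain. The approximation in Corollary \ref{continuum} is by thin domains and holds only in the Hausdorff distance. We do not know whether domains with isospectral deformations are dense in the $C^\infty$ topology, or whether the disk is the only analytic Jordan domain that has none. The method relies on complex analysis and on the exponential separation of the eigenvalues, so the corresponding questions in three dimensions remain open.

\end{document}
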